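\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\re}{\hat{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{R^{\mathrm{sel}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Denoising as well as the best of\\ $e^{o(\sqrt n)}$ arbitrary denoisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $K$ arbitrary denoisers of block length $n$, we ask how closely one
denoiser can track the best of their expected losses on every clean sequence.
Ordentlich showed that a randomized denoiser has vanishing excess loss when
$K=2$, the channel is binary symmetric and the loss is Hamming. Let
$\eps=\min\{1,(\log K)/\sqrt n\}$. We show that a deterministic denoiser has
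excess loss $O(\sqrt\eps)$, for every loss and for a class of channels that
includes all full rank channels with binary input or with a positive column.
The resulting condition $\log K=o(\sqrt n)$ is necessary, and on positive
channels it is attained by a simple randomized algorithm. For the binary
symmetric channel, the rate $\sqrt\eps$ is optimal up to logarithmic factors
among rules that select one of the given denoisers, and the optimal excess
squared loss is $\Theta(\eps)$. Finally, we give an invertible ternary channel
on which the best of two denoisers cannot be tracked by any method.
\end{abstract}

\section{Problem statement}
Fix finite alphabets ${\cal X},{\cal Z},\hat{\cal X}$, a discrete memoryless
channel (DMC) $\Pi$ from ${\cal X}$ to ${\cal Z}$, and a loss
$\Lambda:{\cal X}\times\hat{\cal X}\to[0,1]$. The \emph{risk} of a denoiser
$\re:{\cal Z}^n\to\hat{\cal X}^n$ on the clean sequence $x^n$ is
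\[
r(x^n,\re)=\frac1n\sum_{i=1}^nE\,\Lambda(x_i,\re(Z^n)[i]),
\]
where $Z^n$ is the channel output. Its \emph{regret} against denoisers
$\re_1,\dots,\re_K$, $K\ge2$, is
\[
\max_{x^n}\Big[r(x^n,\re)-\min_j r(x^n,\re_j)\Big].
\]
Let $R_n(K)$ be the smallest regret of a deterministic $\re$, maximized over
$\re_1,\dots,\re_K$. Here $\re$ may depend on these denoisers, on $\Pi$ and on
$\Lambda$. Define $\Rs_n(K)$ likewise, with $\re$ ranging over
\emph{selection rules}: these choose an index $j$ from $z^n$, possibly at
random, and output $\re_j(z^n)$. Throughout, logarithms are natural,
\[
\eps=\min\{1,(\log K)/\sqrt n\},
\]
and $c,C$ are positive constants that depend only on $\Pi$ and $\Lambda$ and
may change between occurrences. BSC means a binary symmetric channel with a
fixed crossover probability $0<\delta<1/2$. For the BSC we also consider
\emph{squared loss}, with $\hat{\cal X}=[0,1]$.

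Sliding window denoisers are tracked by DUDE~\cite{dude} on every channel of
full row rank, and for that class the optimal regret has order
$n^{-1/2}$~\cite{VO}. The question for arbitrary denoisers is due to
Ordentlich~\cite{Ord}, who obtained vanishing regret for $K=2$, the BSC and
Hamming loss by randomly smoothing the denoisers and estimating their losses.
No rate is stated there; balancing the error terms of that method gives
$n^{-1/10}$. The same paper leaves open the extension to other DMCs, the need
for randomization, and the existence of a practical algorithm. We know of no
later progress on these questions. We prove the following.
\begin{itemize}
\item On \emph{regular} channels (Section~\ref{sec:reg}), $R_n(K)$ and
$\Rs_n(K)$ are $O(\sqrt\eps)$ for every loss. For two denoisers this is
$O(n^{-1/4})$. On positive channels of full row rank, one call to each denoiser
suffices for regret $O(\eps^{1/3})$.
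\item Unless the denoising problem is trivial, the regret is $\Omega(\eps)$.
On regular channels it therefore vanishes exactly when $\log K=o(\sqrt n)$.
\item Full rank alone is not enough. For one invertible ternary channel,
$R_n(2)\ge1/60$ for all $n$, and randomization does not help.
\item On the BSC, $R_n(K)=\Theta(\eps)$ for squared loss. For Hamming loss,
\[
\frac{c\,\eps^{1/2}}{(\log n)^{C}}\le \Rs_n(K)\le C\eps^{1/2},\qquad
\frac{c\,\eps^{2/3}}{(\log n)^{3/2}}\le R_n(K)\le C\eps^{1/2}.
\]
\end{itemize}
The last pair of bounds rules out the sliding window rate $n^{-1/2}$ for two
arbitrary denoisers, but we have not closed the gap between its exponents. Nor
do we show that regularity is necessary.

\section{Implications for error correction}
Take $K$ codes for the BSC, each with a decoder whose bit error rate is at most
$\eta$ on every codeword. Combine the decoders by Theorem~\ref{thm:sq} below and
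round the output to $\{0,1\}$. Each wrongly rounded bit has squared loss at
least $1/4$, so we obtain a deterministic decoder for the union of the codes
with bit error rate at most
\[
4\eta+C(\log K)/\sqrt n
\]
on every codeword. For $K=2$ this answers the question
of~\cite[Section II]{Ord}.

\section{Side information based approach}
Let $X^n$ be random. We call $U$ \emph{side information} if $U-X^n-Z^n$ is a
Markov chain. Let $B$ be the least expected loss of a denoiser that sees $Z^n$,
and $B(U)$ that of a denoiser that sees $(Z^n,U)$. Define
\begin{align*}
V_n(K)&=\sup\,[B-B(J)],\\
\Gamma_n(K)&=\sup\frac1n\sum_{i=1}^nE\tau_i,\qquad
\tau_i=\|P_{X_i|Z^n,J}-P_{X_i|Z^n}\|_\TV,
\end{align*}
where the suprema are over all laws of $X^n$ and side information
$J\in\{1,\dots,K\}$.

\begin{Lemma}\label{lem:dual}
There are $K$ denoisers against which every denoiser, randomized or not, has
regret at least $V_n(K)$. Moreover, $\Rs_n(K)\le\Gamma_n(K)$.
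\end{Lemma}
\pf The regret of $\re$ is the maximum, over laws of $(X^n,J)$, of
\begin{equation}\label{eq:game}
E\,[r(X^n,\re)-r(X^n,\re_J)].
\end{equation}
Take a law attaining $V_n(K)$, which exists by compactness, and let $\re_j$ be
the Bayes denoiser given $J=j$. Then~(\ref{eq:game}) is at least $B-B(J)$ for
every $\re$.

For the second claim, the minimax theorem for finite games allows the selection
rule to depend on the law of $(X^n,J)$. Draw the index $J'$ from $P_{J|Z^n}$,
independently of $(X^n,J)$ given $Z^n$. The laws of $(X_i,Z^n,J')$ and
$(X_i,Z^n,J)$ are at total variation distance $E\tau_i$, so~(\ref{eq:game}) is
at most $n^{-1}\sum_iE\tau_i$.\done

\begin{Lemma}\label{lem:sub}
For $K,K'\ge2$ we have
$V_n(K)\ge V_n(K')/\lceil\log K'/\log K\rceil$, and likewise for $\Gamma_n$.
\end{Lemma}
\pf Write $J$ in base $K$ and reveal one digit at a time. Conditioning on
earlier digits changes only the law of the input and of the later digits. Each
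digit thus lowers the Bayes risk by at most $V_n(K)$. For $\Gamma_n$, argue in
the same way with the triangle inequality.\done

\section{Regular channels}\label{sec:reg}
Let $T_z=\{x:\Pi(x,z)>0\}$, and write $a\preceq w$ if $T_a\subseteq T_w$. Call
$\Pi$ \emph{regular} if, whenever $T_w$ is maximal under inclusion among these
sets, the columns $\Pi(\cdot,a)$ with $a\preceq w$ span $\mathbb R^{T_w}$.

A regular channel has full row rank. Conversely, a channel of full row rank is
regular if some column is positive. This covers the BSC, erasure channels and
the Z-channel. Every binary input channel with distinct rows is regular, since
either it has a positive column or each $T_z$ has at most one element.

Our key lemma is proved in Section~\ref{sec:key}.

\begin{Lemma}\label{lem:key}
If $\Pi$ is regular, then $\Gamma_n(K)\le C\sqrt\eps$. If in addition all its
entries are positive, then $n^{-1}\sum_iE\tau_i^2\le C\eps$ for every law of
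$(X^n,J)$.
\end{Lemma}

The next lemma removes randomization.

\begin{Lemma}\label{lem:det}
If $\Pi$ has full row rank and $n\ge2$, then for every randomized denoiser
$\re$ there is a deterministic $\re'$ with
$r(x^n,\re')\le r(x^n,\re)+C(\log n)/n$ for all $x^n$.
\end{Lemma}
\pf We may take $n$ large. Call an input \emph{noisy} if its row of $\Pi$ is
not a point mass. Any other input $x$ has a single output $z_x$, and these
outputs are distinct. If no input is noisy, the claim is immediate. Otherwise
let $\lambda<1$ be the largest entry in a noisy row, let
$\ell=\lceil4\log n/\log(1/\lambda)\rceil$, and let $\nu$ be the number of
noisy symbols in $x^n$.

Sample the output of $\re$ once for each $z^n$, independently. If $\nu\ge\ell$,
then $\sum_{z^n}P(z^n|x^n)^2\le n^{-4}$. By Hoeffding's inequality, the sampled
denoiser has risk above $r(x^n,\re)+1/n$ with probability at most $e^{-2n^2}$.
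By the union bound, we can fix a sample for which this happens for no $x^n$
with $\nu\ge\ell$.

Choose $h$ with $\sum_z\Pi(x,z)h(z)=1(x\mbox{ is noisy})$, and put
$h_*=\max|h|$ and $H=\sum_ih(Z_i)$. Since $h(z_x)=0$, we have $EH=\nu$,
$|H|\le h_*\nu$ and $\mathrm{Var}\,H\le h_*^2\nu$. When $H\le h_*\ell$, override
the sampled denoiser: map each symbol $z_x$ to a minimizer of
$\Lambda(x,\cdot)$, and other symbols arbitrarily. The loss of this output
exceeds that of any other output by at most $\nu/n$.

If $\nu<\ell$, the override always occurs, and the claim follows. If
$\ell\le\nu\le2h_*\ell$, it adds at most $2h_*\ell/n$ to the risk. For larger
$\nu$ it occurs with probability at most $4h_*^2/\nu$, by Chebyshev's
inequality, and so adds at most $4h_*^2/n$.\done

Lemmas~\ref{lem:dual}, \ref{lem:key} and~\ref{lem:det} together give our main
upper bound.

\begin{Theorem}\label{thm:main}
For every regular channel, every loss, and all $n$ and $K$,
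\[
\max\{R_n(K),\Rs_n(K)\}\le C\,\frac{\sqrt{\log K}}{n^{1/4}}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:sq}
For the BSC and squared loss, $R_n(K)\le C\eps$.
\end{Theorem}
\pf Deterministic denoisers now form a compact convex set, on
which~(\ref{eq:game}) is convex and continuous. By the minimax theorem we may
again fix the law of $(X^n,J)$. Take $\re(Z^n)[i]=E[X_i|Z^n]$.
Then~(\ref{eq:game}) is at most $B-B(J)=n^{-1}\sum_iE\tau_i^2$, and
Lemma~\ref{lem:key} applies.\done

These denoisers come from a game of exponential size. At some cost in the
exponent there is a practical alternative: add a little noise, and validate on
the symbols that were overwritten. Splitting one observation in this manner is
known as data fission~\cite{fission}. The function $h$ below is the channel
inverse used for loss estimation in~\cite{Ord}.

Suppose $\Pi$ is positive and has full row rank, and choose $h$ with
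$\sum_z\Pi(x',z)h(x,z)=1(x=x')$. Mark each position independently with
probability $q=\eps^{1/3}/\sqrt n$. Form $\tilde Z^n$ by replacing the marked
symbols of $Z^n$ with independent uniform symbols, so that the channel from
$x^n$ to $\tilde Z^n$ is $\tilde\Pi=(1-q)\Pi+q/|{\cal Z}|$. Output
$\re_j(\tilde Z^n)$ for a $j$ minimizing $\sum_i\lambda_{ij}$, where
\[
\lambda_{ij}=1(i\mbox{ is marked})\,\frac{|{\cal Z}|}{q}\sum_x
h(x,Z_i)\,\tilde\Pi(x,\tilde Z_i)\,\Lambda(x,\re_j(\tilde Z^n)[i]).
\]

\begin{Theorem}\label{thm:alg}
This rule calls each denoiser once, uses $O(nK)$ further operations, and has
regret at most $C\eps^{1/3}$.
\end{Theorem}
\pf Assume $\eps<1$, fix $x^n$, and condition on $\tilde Z^n$. The positions
remain independent. Position $i$ is marked with probability
$q/(|{\cal Z}|\tilde\Pi(x_i,\tilde Z_i))\le Cq$, and in that case $Z_i$ has law
$\Pi(x_i,\cdot)$. Hence $\lambda_{ij}$ has mean
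$\Lambda(x_i,\re_j(\tilde Z^n)[i])$, and its absolute value and variance are at
most $C/q$. By Bernstein's inequality and a union bound,
\[
E\max_j\Big|\frac1n\sum_i\big(\lambda_{ij}-\Lambda(x_i,\re_j(\tilde Z^n)[i])\big)\Big|
\le C\sqrt{\frac{\log K}{nq}}+C\frac{\log K}{nq}\le C\eps^{1/3}.
\]
So the rule is within $C\eps^{1/3}$ of the best risk under $\tilde\Pi$.
Corresponding rows of $\tilde\Pi$ and $\Pi$ have relative entropy at most
$Cq^2$. By Pinsker's inequality, risks under the two channels differ by at most
$Cq\sqrt n=C\eps^{1/3}$.\done

\section{Obstructions to tracking}
By Lemma~\ref{lem:dual}, a lower bound on $V_n(K)$ applies to every way of
combining denoisers. The next lemma replaces side information $U$ by an index
whose length depends only on the fluctuations of the information density
\[
\imath(U;Z^n)=\log\frac{P(Z^n|U)}{P(Z^n)}.
\]
Its proof combines the standard random coding and channel
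resolvability~\cite{HV} arguments.

\begin{Lemma}\label{lem:code}
Let $a\in\mathbb R$, $s\ge0$ and $\eta>0$. If
$P(|\imath(U;Z^n)-a|>s)\le\eta$ and $K\ge e^{2s}/\eta^3$, then
\[
V_n(K)\ge B-B(U)-(4+|{\cal X}|)\eta.
\]
\end{Lemma}
\pf Let $L=\lceil\eta e^{a-s}\rceil$ and draw a codebook of independent copies
$U_{jl}$ of $U$, for $j\le K$ and $l\le L$. Each codebook defines a law of
$(X^n,J)$: choose $(J,l)$ uniformly and draw $X^n$ from $P_{X^n|U=U_{Jl}}$. We
bound its two Bayes risks on average over the codebook.

Given $J$, look for an $l$ with $\imath(U_{Jl};Z^n)\ge a-s$. The true index is
the unique such $l$ except with probability $\eta+(L-1)e^{s-a}\le2\eta$. The
average Bayes risk given $J$ is therefore at most $B(U)+2\eta$.

The law of $(X_i,Z^n)$ under the codebook is
$(KL)^{-1}\sum_{j,l}P(x_i,z^n|U_{jl})$, whose mean is the original law. Split
the sum according to whether $\imath(U_{jl};z^n)>a+s$. The part where this
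holds has expected $L_1$ distance at most $2\eta$ from its mean. At each
$(x_i,z^n)$, the other part has variance at most
$e^{a+s}P(z^n)^2/(KL)\le\eta^2P(z^n)^2$. The expected $L_1$ distance from the
original law is thus at most $(2+|{\cal X}|)\eta$, and the average Bayes risk
without $J$ is at least $B-(2+|{\cal X}|)\eta$.\done

\begin{Theorem}\label{thm:bad}
Let ${\cal X}={\cal Z}=\{0,1,2\}$ and $\Pi(x,z)=\frac12\,1(x\ne z)$, so that
$\det\Pi=1/4$. For Hamming loss, $V_n(2)\ge1/60$ for every $n$.
\end{Theorem}
\pf Let $U=X^n$ be uniform. Then $B=1/2$, $B(U)=0$, and $\imath$ is the
constant $n\log(3/2)$. Lemma~\ref{lem:code} with $s=0$ and $\eta=1/28$ gives
$V_n(2^{15})\ge1/4$, since $28^3<2^{15}$. Now apply Lemma~\ref{lem:sub}.\done

Call $(\Pi,\Lambda)$ \emph{nontrivial} if $B>B(X_1)$ for $n=1$ and a uniform
input. The BSC is nontrivial for both Hamming and squared loss.

\begin{Theorem}\label{thm:lin}
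If $(\Pi,\Lambda)$ is nontrivial, then $V_n(K)\ge c\eps$.
\end{Theorem}
\pf Let $U=X^n$ be uniform. Then $B-B(U)$ is a positive constant and
$\mathrm{Var}\,\imath\le Cn$. By Chebyshev's inequality, Lemma~\ref{lem:code}
applies with a small constant $\eta$ and $s=C\sqrt n$. Thus $V_n(K')\ge c$ for
some $K'$ with $\log K'\le C\sqrt n$. Now apply Lemma~\ref{lem:sub}.\done

Hamming loss is harder than this bound suggests. When a posterior is exactly
tied, a small change in it lowers the risk to first order.

\begin{Theorem}\label{thm:ham}
For the BSC, Hamming loss and $n\ge2$,
$V_n(K)\ge c\,\eps^{2/3}(\log n)^{-3/2}$.
\end{Theorem}

A \emph{GUE matrix} is a standard Gaussian vector in the space of $N\times N$
Hermitian matrices with the trace inner product. We use a result of Bao and
Wang~\cite[Theorems 2 and 4]{BW}. If $G$ is GUE, $\sigma$ is a unit vector, and
$v$ is the top unit eigenvector of $G+(\sqrt N-N^{1/6})\sigma\sigma^*$, then
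$N^{1/3}|v^*\sigma|^2$ converges in law to a nonconstant random variable.

\medskip
\pf By Theorem~\ref{thm:lin} we may assume that $\eps$ is smaller than a
suitable constant. Put
\[
p=2\delta(1-\delta),\quad \rho=\frac{\delta(1-2\delta)}{\sqrt{p(1-p)}},\quad
N=\Big\lfloor\frac{\rho^2}{10\eps^2}\Big\rfloor,\quad
b=\Big\lfloor\frac{e(N-2)}{\rho^2}\Big\rfloor.
\]
Then $N$ is large and $N\le b\le n$. We first construct a block of length $b$.
Let $\sigma$ be uniform on the unit sphere of $\mathbb C^N$, let
$U=(A_1,\dots,A_b)$ consist of independent GUE matrices, and put
$s_i=\sigma^*A_i\sigma$. Given $(\sigma,U)$, let the $X_i$ be independent with
$P(X_i=1)=\delta(1+\sin s_i)$. Unconditionally the $X_i$ are i.i.d.\
Bernoulli-$\delta$, so $B=\delta$ and the $Z_i$ are i.i.d.\ Bernoulli-$p$. Let
$Y_i=(Z_i-p)/\sqrt{p(1-p)}$. For standard normals $s,s'$ of correlation
$t\ge0$, direct integration gives
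\begin{equation}\label{eq:sin}
E[\sin s\sin s']=\frac{\sinh t}{e},\qquad
E[1(s'>0)\sin s]=\frac1{\sqrt{2\pi e}}\int_0^te^{y^2/2}dy\ge ct.
\end{equation}

\emph{Information density.} We have
$e^{\imath}=E_\sigma\prod_i(1+\rho Y_i\sin s_i)$. The expectation of
$e^\imath$ equals its second moment when $U$ and $Z^b$ are made independent.
For an independent copy $\sigma'$ of $\sigma$, the correlation
$t=|\sigma^*\sigma'|^2$ has density $(N-1)(1-t)^{N-2}$. Since
$\sinh t\le-\log(1-t)$ and $b\rho^2/e\le N-2$,
\[
Ee^{\imath}=(N-1)\int_0^1\Big(1+\frac{\rho^2\sinh t}{e}\Big)^b(1-t)^{N-2}dt\le N-1.
\]
Also $Ee^{-\imath}\le1$, so $Ee^{|\imath|}\le N$.

\emph{The gain from $U$.} Fix $i$, and let $v$ be the top unit eigenvector of
\[
S=\sum_{k\ne i}Y_kA_k\Big/\Big(\sum_{k\ne i}Y_k^2\Big)^{1/2}.
\]
Condition on $\sigma$. The component of $S$ orthogonal to $\sigma\sigma^*$ is
standard Gaussian and independent of $\sigma^*S\sigma$. Since $EY_k^2=1$ and
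$EY_ks_k=\rho e^{-1/2}$, we have $\sigma^*S\sigma=\sqrt N+O_P(1)$. Adding and
subtracting an independent standard normal multiple of $\sigma\sigma^*$, we can
write $S=G+\alpha\sigma\sigma^*$, where $G$ is GUE and $\alpha=\sqrt N+O_P(1)$.

For fixed $G$, the top eigenvalue is convex in $\alpha$ and has
$|v^*\sigma|^2$ as a subgradient. So $|v^*\sigma|^2$ is nondecreasing in
$\alpha$. As $\alpha>\sqrt N-N^{1/6}$ with probability tending to one, the
result of Bao and Wang gives $E|v^*\sigma|^2\ge cN^{-1/3}$.

Now output $1$ at position $i$ exactly when $Z_i=1$ and $v^*A_iv>0$. Given
$(\sigma,U)$ and the other outputs,
\[
P(X_i=1,Z_i=1)-P(X_i=0,Z_i=1)=\delta\sin s_i.
\]
The matrix $A_i$ is independent of $(\sigma,v)$. By~(\ref{eq:sin}), this rule
improves on the constant output $0$ by at least $cE|v^*\sigma|^2$. Hence
$B-B(U)\ge cN^{-1/3}\ge c\eps^{2/3}$.

\emph{Repetition.} Take $M=\lfloor n/b\rfloor\le C\log^2K$ independent blocks,
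and set the remaining inputs, fewer than $n/2$, to zero. The gain from the side
information of all blocks is still at least $c\eps^{2/3}$. The information
density is a sum of $M$ independent terms, all of which lie in
$[-3\log n,3\log n]$ except with probability $MN/n^3\le n^{-2}$. By Hoeffding's
inequality for the truncated terms, Lemma~\ref{lem:code} applies with
$\eta=1/n$ and $s=C\sqrt M(\log n)^{3/2}$. Thus $V_n(K')\ge c\eps^{2/3}$ for
some $K'$ with $\log K'\le C(\log K)(\log n)^{3/2}$. Now apply
Lemma~\ref{lem:sub}.\done

\section{Selection rules}
The first bound of Lemma~\ref{lem:key} has the right exponent for every $K$.
This is the content of the next lemma, proved in Section~\ref{sec:low}.

\begin{Lemma}\label{lem:low}
For the BSC and $n\ge2$, $\Gamma_n(K)\ge c\sqrt\eps\,(\log n)^{-C}$.
\end{Lemma}

\begin{Theorem}\label{thm:sel}
For the BSC, Hamming loss and $n\ge2$,
\[
c\sqrt\eps\,(\log n)^{-C}\le\Rs_n(K)\le C\sqrt\eps.
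\]
\end{Theorem}
\pf Theorem~\ref{thm:main} gives the upper bound, and Theorem~\ref{thm:lin}
gives the lower bound for bounded $n$. Let $n_0=\lfloor n/2\rfloor$, take any
law of $(X^{n_0},J)$, and set the other inputs to zero. For $i\le n_0$ put
\[
d_{ij}(z^n)=P(X_i=1|z^n,J=j)-P(X_i=1|z^n),
\]
with $d_{ij}=0$ if $P(J=j)=0$, and let $\re_j(z^n)[i]=1(d_{ij}(z^n)>0)$. Let
$u_j(z^n)$ be the expected number of errors of $\re_j$ in these positions given
only $Z^n=z^n$. In the other positions let $\re_j$ output exactly
$n_0-\lfloor u_j(z^n)\rfloor$ ones.

Given $Z^n$, every $\re_j$ now makes between $n_0$ and $n_0+1$ expected errors.
Any selection rule therefore makes at least $n_0$. Conditioning also on $J=j$
lowers the error probability of $\re_j$ at $i\le n_0$ by $|d_{ij}|$, so $\re_J$
makes at most $n_0+1-\sum_iE\tau_i$ expected errors. By~(\ref{eq:game}),
$\Rs_n(K)\ge(n_0\Gamma_{n_0}(K)-1)/n$, and Lemma~\ref{lem:low} applies.\done

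\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}
We express a sum of $n$ nonnegative local terms as the correlation of one
random variable with a sum of independent centered variables. The same device
bounds the total influence of a monotone Boolean function by $\sqrt n$, and it
underlies the finite size scaling bound of~\cite{CCFS}. Here the random
variable is $g(J,Z^n)$, where
\[
g(j,z^n)=-\log P(J=j|Z^n=z^n).
\]
Since $P(g(J,Z^n)>t)\le Ke^{-t}$, we have $Eg(J,Z^n)^2\le C\log^2K$. We may
assume $\eps<1$.

For a position $i$, condition on $Z^{\setminus i}=(Z_k)_{k\ne i}$ and write
\[
p_a=P(Z_i=a|Z^{\setminus i}),\qquad \pi_a(j)=P(J=j|Z_i=a,Z^{\setminus i}).
\]
Terms with $p_a=0$ are omitted below. If $a\preceq w$, then $p_a\pi_a(j)>0$
implies $p_w\pi_w(j)>0$, so the quantity
\[
\Delta_i=\sum_{a\preceq w}p_aD(\pi_a\|\pi_w),
\]
in which the sum is over pairs $(a,w)$, is finite. We claim that
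\begin{equation}\label{eq:fluct}
\sum_{i=1}^nE\Delta_i\le C\sqrt n\log K.
\end{equation}

Fix $a\preceq w$ and let $Z^{i\to w}$ be $Z^n$ with its $i$-th symbol replaced
by $w$. With $0/0=0$, put
\[
\psi(x,z)=\frac{\Pi(x,a)}{\Pi(x,w)}1(z=w)-1(z=a).
\]
Then
\begin{align*}
E[p_aD(\pi_a\|\pi_w)]
&=E\big[1(Z_i=a)\big(g(J,Z^{i\to w})-g(J,Z^n)\big)\big]\\
&=E[\psi(X_i,Z_i)\,g(J,Z^n)].
\end{align*}
The first equality follows by conditioning on $Z^n$. The second follows by
conditioning on $(X^n,J,Z^{\setminus i})$ and using $T_a\subseteq T_w$. Given
$X^n$, the variables $\psi(X_i,Z_i)$ are independent, bounded and centered, so
their sum has second moment at most $Cn$. Summing over $i$, applying the
Cauchy--Schwarz inequality, and then summing over $(a,w)$
proves~(\ref{eq:fluct}).

It remains to bound $\tau_i$ in terms of $\Delta_i$. All probabilities in this
step are conditional on $Z^{\setminus i}$. Let $m(x,j)=P(X_i=x,J=j)$ and
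$m(x)=\sum_jm(x,j)$. For an output $z$ with $p_z>0$, choose $w\succeq z$ with
$T_w$ maximal, and put
\[
d(x,j)=m(x,j)-m(x)\pi_w(j),\qquad
\kappa_z(j)=\sum_{a:\,a\preceq w}p_a|\pi_a(j)-\pi_w(j)|.
\]
We have $\sum_xd(x,j)\Pi(x,a)=p_a(\pi_a(j)-\pi_w(j))$. By regularity,
$|d(x,j)|\le C\kappa_z(j)$ for $x\in T_w$. Next,
\[
P(x,j,z)-P(x|z)P(j,z)=\Pi(x,z)d(x,j)+\Pi(x,z)m(x)(\pi_w(j)-\pi_z(j)).
\]
This vanishes for $x\notin T_w$, and its absolute value is at most
$C\kappa_z(j)$ because $\Pi(x,z)m(x)\le p_z$. Therefore
\begin{equation}\label{eq:local}
\tau_i\le\frac{C\kappa_z(j)}{p_z\pi_z(j)}\qquad\mbox{on }\{Z_i=z,J=j\}.
\end{equation}
Averaging over $(z,j)$ and using Pinsker's inequality,
\[
E[\tau_i|Z^{\setminus i}]\le C\sum_{a\preceq w}p_a\|\pi_a-\pi_w\|_\TV\le C\sqrt{\Delta_i}.
\]
The first claim follows from~(\ref{eq:fluct}) and Jensen's inequality.

If $\Pi$ is positive, then $p_z\ge c$, and for each $j$ the numbers $\pi_z(j)$,
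$z\in{\cal Z}$, are within constant factors of one another.
Squaring~(\ref{eq:local}) and averaging now gives
\[
E[\tau_i^2|Z^{\setminus i}]\le C\sum_{a,w}p_a\sum_j
\Big(\sqrt{\pi_a(j)}-\sqrt{\pi_w(j)}\Big)^2\le C\Delta_i,
\]
since relative entropy dominates squared Hellinger distance.
With~(\ref{eq:fluct}), this proves the second claim.\done

\section{Proof of Lemma~\ref{lem:low}}\label{sec:low}
We first show that the BSC with suitable side information simulates a Gaussian
channel. We then hide $J$ in the Gaussian input so that a very small change in
the noise often decides whether $J$ can be recovered. Since
$\Gamma_n(K)\ge c\eps$ by Lemma~\ref{lem:dual} and Theorem~\ref{thm:lin}, we may
take $n$ large.

Let $(J,\theta)$ take finitely many values, with $J\in\{1,\dots,q\}$ and
$\theta$ in a Euclidean space of any dimension. Let $G,G'$ be standard Gaussian
vectors in that space, independent of each other and of $(J,\theta)$. Put
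\begin{gather*}
f(j,s)=-\log P(J=j|\theta+G=s),\qquad G_t=G\cos t+G'\sin t,\\
f_t=f(J,(1-1/n)\theta+G_t),\qquad\omega=\arccos(1-2/n)\ge2/\sqrt n.
\end{gather*}

\begin{Lemma}\label{lem:sim}
There is $c_0>0$ such that, if $\|\theta\|^2\le c_0n/\log n$ always, then for
all integers $1\le h\le n$ and all $y\ge1$,
\[
P(|f_{h\omega}-f_0|\ge y)\le Ch\,\Gamma_n(q)/y+C/n.
\]
\end{Lemma}
\pf Given $(J,\theta)$, let $W_1,\dots,W_n$ be independent
$N(\theta/\sqrt n,I)$ vectors. Let $Y=(Y_1,\dots,Y_n)$ consist of independent
uniform signs, and put $A_i=Y_iW_i$, $A=(A_1,\dots,A_n)$ and
$S=n^{-1/2}\sum_iY_iA_i$. The conditional density of $(A,Y)$ is a function of
$A$ times $\exp(\langle\theta,S\rangle-\|\theta\|^2/2)$. This has two
consequences. First, $P(J=j|A,Y)=e^{-f(j,S)}$. Second, given $(J,\theta,A)$,
the $Y_i$ are independent with means $\tanh u_i$, where
$u_i=\langle A_i,\theta\rangle/\sqrt n$.

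Define $u_*$ by $\tanh u_*=1-2\delta$ and let
${\cal E}=\{\max_i|u_i|\le u_*\}$. For small $c_0$, Gaussian tail bounds give
$P({\cal E}^c)\le n^{-10}$. Under $P'=P(\cdot|{\cal E})$ we can realize $Y$ as
the output of the BSC, written on the alphabet $\{\pm1\}$, by drawing
conditionally independent inputs $X_i$ with means $\tanh u_i/(1-2\delta)$. Let
\[
g(j,y^n)=-\log P'(J=j|A,Y=y^n),\qquad
\tau=|P'(X_1=1|A,Y,J)-P'(X_1=1|A,Y)|.
\]
Conditioning on $A$ and using the symmetry of the positions gives
$E'\tau\le\Gamma_n(q)$.

Let $Y^-$ be $Y$ with its first sign reversed, and let $S^-$ be the
corresponding value of $S$ with $A$ unchanged. The ratio $P'(Y^-|A)/P'(Y|A)$ is
an affine function of $P'(X_1=1|A,Y)$ with values between $\delta/(1-\delta)$
and its reciprocal. The same function gives the ratio when we also condition on
$J$. By Bayes' rule,
\begin{equation}\label{eq:flip}
|g(J,Y)-g(J,Y^-)|\le C\tau.
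\end{equation}
Furthermore,
\[
g(J,Y)-f(J,S)=\log P({\cal E}|A,Y)-\log P({\cal E}|A,Y,J).
\]
By Markov's inequality, this is $O(n^{-3})$ outside an event of probability
$O(n^{-7})$, under either $P$ or $P'$. Under $P'$ the same holds for
$g(J,Y^-)-f(J,S^-)$, because the law of $(J,A,Y^-)$ has density at most
$(1-\delta)/\delta$ with respect to that of $(J,A,Y)$. Combining these facts
with~(\ref{eq:flip}) and returning to $P$, we find that
$\Delta=|f(J,S)-f(J,S^-)|$ satisfies, for some constant $C_1$,
\begin{equation}\label{eq:step}
P(\Delta>C_1)\le Cn^{-7},\qquad E\min\{\Delta,C_1\}\le C\Gamma_n(q)+Cn^{-3}.
\end{equation}

The vectors $S,S^-$ equal $n^{-1/2}(\sum_{i\ge2}W_i\pm W_1)$. Replace $W_1$ by
a centered standard Gaussian vector. The new law has bounded density with
respect to the old one on $\{|\langle W_1,\theta\rangle|\le u_*\sqrt n\}$, and
gives the complement probability at most $n^{-10}$. So~(\ref{eq:step}) persists
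with a larger $C$. Given $(J,\theta)$, the two new vectors have mean
$(1-1/n)\theta$, covariance $I$ and cross covariance $(1-2/n)I$.
Hence~(\ref{eq:step}) holds for each increment $|f_{t+\omega}-f_t|$. Sum $h$
increments, and apply the union bound and Markov's inequality.\done

We also need a monotone function that is very sensitive to noise. The
construction is that of Mossel and O'Donnell~\cite{MO}, and we include the short
argument.

\begin{Lemma}\label{lem:maj}
There are absolute constants $\beta_*,c_1,C>0$ such that for
$0<\beta\le\beta_*$ the following holds. Some tree of odd majority gates with
$m\le\beta^{-2}(\log(1/\beta))^C$ leaves computes a function $F$ whose value
changes with probability at least $c_1$ when the bits of a uniform input are
flipped independently with a common probability in $[\beta,1/2]$.
\end{Lemma}
\pf We use the standard estimate that a majority of odd arity at least
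$1/\beta$ turns a flip probability in $[\beta,1/2]$ into one in
$[c_2\sqrt\beta,1/2]$, for an absolute $c_2\in(0,1/2)$. Set $\beta_0=\beta$ and
$\beta_{l+1}=c_2\sqrt{\beta_l}$, so that $\beta_l\ge c_2^2\beta^{2^{-l}}$. At
level $l=0,1,\dots$ from the leaves, use an odd arity between $1/\beta_l$ and
$3/\beta_l$. After $d=\lceil\log_2\log(1/\beta)\rceil$ levels, the flip
probability is at least $c_2^2/e$, and $m\le(3/c_2^2)^d\beta^{-2}$.\done

\noindent{\bf Proof of Lemma~\ref{lem:low}.}
Let $q$ be the least power of two that is at least $\max\{K,n\}$, and put
\[
k=\log q\le C\log K\log n,\qquad\beta=(k/\sqrt n)^{1/2}(\log n)^{C_2}.
\]
If $\beta>\beta_*$, then $\eps\ge c(\log n)^{-C}$ and the bound
$\Gamma_n(K)\ge c\eps$ suffices. Otherwise take $F$ from Lemma~\ref{lem:maj}. We
choose the constant $C_2$ so that $m\le\sqrt n/(k\log n)$.

\emph{The input.} Let $J$ be uniform on $\mathbb F_q$. Share it down the tree,
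using Shamir's scheme~\cite{Sha} with a majority threshold and fresh randomness
at each gate, as in~\cite{BL}. Every leaf receives one share in $\mathbb F_q$.
Identify sets of leaves with their indicator vectors. The shares in a set $T$
determine $J$ if $F(T)=1$, and are jointly independent of $J$ if $F(T)=0$.
(Secret sharing is also combined with channel noise in~\cite{Agr}, for a
cryptographic purpose.)

For a large constant $C_3$, choose an integer $L$ such that $a=\sqrt{2\log L}$
lies between $C_3k\sqrt m$ and $2C_3k\sqrt m$. Put $\mu=4k/a$, so that
$e^{-a\mu}=q^{-4}$ and $\mu\sqrt m\le4/C_3$. The vector $\theta$ has one block
for each leaf, indexed by $\mathbb F_q\times\{1,\dots,L\}$. If the leaf has
share $s$, its block equals $a$ at $(s,l)$, for an independent uniform $l$, and
is zero elsewhere. Then $\|\theta\|^2=ma^2\le4C_3^2n/\log^2n$, so
Lemma~\ref{lem:sim} applies for large $n$.

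Let $\xi_1,\dots,\xi_m$ be the coordinates of $G$ at the nonzero positions of
$\theta$. They are independent standard normals, independent of $(J,\theta)$.
Write $\Phi(G)=F(\{v:\xi_v>0\})$. We claim that, outside an event of
probability $O(1/C_3)+o(1)$,
\begin{equation}\label{eq:dich}
f(J,\theta+G)\le k/3\ \mbox{ if }\Phi(G)=1,\qquad
f(J,\theta+G)>2k/3\ \mbox{ if }\Phi(G)=0.
\end{equation}
Let $T_+=\{v:\xi_v>\mu\}$ and $T_-=\{v:\xi_v\ge-\mu\}$, so that
$F(T_+)\le\Phi(G)\le F(T_-)$. By Pinsker's inequality, the laws of $T_+$ and
$T_-$ are at total variation distance $O(\mu\sqrt m)$. Hence
\[
P(F(T_+)\ne F(T_-))=EF(T_-)-EF(T_+)=O(1/C_3).
\]
It suffices to treat the events $F(T_+)=1$ and $F(T_-)=0$.

\emph{The case $F(T_+)=1$.} The probability that $G$ exceeds $a+\mu$ at some
zero position of $\theta$ is at most $mqLe^{-(a+\mu)^2/2}\le mq^{-3}$. When this
does not happen, the coordinates of $\theta+G$ above $a+\mu$ reveal the shares
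in $T_+$, and hence $J$. So a fixed decoder $\hat J(\theta+G)$ satisfies
$P(F(T_+)=1,\hat J\ne J)=o(1)$. Conditioning on $\theta+G$ shows that
$P(\hat J=J,\,f(J,\theta+G)>k/3)\le e^{-k/3}=o(1)$.

\emph{The case $F(T_-)=0$.} Consider a block of $\theta+G$, conditioned on its
share $s$ and on $\xi_v<-\mu$. Its density with respect to pure noise is
\[
\frac1L\sum_{l=1}^L\frac{e^{ay_{s,l}-a^2/2}\,1(y_{s,l}<a-\mu)}{P(\xi_v<-\mu)}.
\]
The denominator is at least $1/4$. Under pure noise the summands are
independent with mean one, so this density has variance at most
\[
\frac{16}{L}e^{a^2}P\big(N(2a,1)<a-\mu\big)\le16e^{-a\mu}=16q^{-4}.
\]
Now condition on $T_-$, with $F(T_-)=0$. Replacing the blocks outside $T_-$ by
pure noise changes the law of $(J,\theta+G)$ by at most $2mq^{-2}$ in total
variation. After this replacement, $J$ is uniform and independent of the
observation. For any observation, at most $e^{2k/3}$ of the $e^k$ values of $j$
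have $f(j,\cdot)\le2k/3$. So the conditional probability that
$f(J,\theta+G)\le2k/3$ is at most $e^{-k/3}+2mq^{-2}=o(1)$. This
proves~(\ref{eq:dich}).

\emph{Conclusion.} Given $(J,\theta)$, the law of $G_t-\theta/n$ is within
$\|\theta\|/n=o(1)$ of that of $G$ in total variation. Also,
$\Phi(G_t-\theta/n)=\Phi(G_t)$ except with probability $ma/n=o(1)$. Thus, for
each $t$, (\ref{eq:dich}) holds with $f_t$ in place of $f(J,\theta+G)$ and
$\Phi(G_t)$ in place of $\Phi(G)$, outside an event of probability
$O(1/C_3)+o(1)$.

Take $h=\lceil\pi\beta/\omega\rceil\le C\beta\sqrt n$. We may assume
$\beta_*\le1/4$. Corresponding coordinates of $G_0$ and $G_{h\omega}$ then differ
in sign independently with probability $h\omega/\pi\in[\beta,1/2]$, so
$\Phi(G_0)\ne\Phi(G_{h\omega})$ with probability at least $c_1$. For large $C_3$
and $n$, Lemma~\ref{lem:sim} gives
\[
c_1/2\le P(|f_{h\omega}-f_0|\ge k/3)\le C\beta\sqrt n\,\Gamma_n(q)/k+C/n.
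\]
Therefore $\Gamma_n(q)\ge ck/(\beta\sqrt n)\ge c\sqrt\eps\,(\log n)^{-C_2}$.
Finally, $\Gamma_n(K)\ge c\,\Gamma_n(q)/\log n$ by Lemma~\ref{lem:sub}.\done

\end{document}
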